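\documentclass{amsart}

\usepackage{amssymb,latexsym,amsmath}

\begin{document}

\def\cc{{\mathbb C}}
\def\z{{\mathbb Z}}
\def\oo{{\mathcal O}}
\def\one{{\mathbf 1}}
\def\ii{{\mathrm i}}
\def\alg{A_{aut}(X_n)}
\def\Tr{\operatorname{Tr}}
\def\Proj{\operatorname{Proj}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{On Hadamard models for quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A complex Hadamard matrix of order $n$ produces an $n$-dimensional representation of the quantum permutation algebra $A_{aut}(X_n)$. For every $n\geq 6$ we construct an explicit Hadamard matrix whose representation is inner faithful. No such matrix exists for $n=4,5$. In particular, every integer $n\geq 6$ is the index of a spin model subfactor with Temperley--Lieb standard invariant. We also construct, for every $n\geq 4$, an inner faithful representation of dimension $2$, which is the smallest possible.
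\end{abstract}
\maketitle

\section*{Introduction}

Wang's algebra $\alg$ is the universal $\cc^*$-algebra generated by the entries of an $n\times n$ magic biunitary matrix \cite{wa}. It is the algebra of functions on the quantum permutation group $S_n^+$, and also the group algebra of the dual discrete quantum group. A representation of $\alg$ is called inner faithful when it is faithful on this discrete quantum group, that is, when it factors through no proper Hopf algebra quotient \cite{bb2}.

The first example, for $n=4$, is due to Banica and Moroianu \cite{bm}. It maps the generators to rank one projections built from the Pauli matrices, and depending on a point of $SU(2)$. Banica and Collins later showed that it is faithful \cite{bc2}. For general $n$, Banica and Nechita conjectured that the representations by rank one projections, taken all together, are inner faithful \cite{bne}. Brannan, Chirvasitu and Freslon proved this for $n\leq 5$ and $n\geq 10$, and showed that a direct sum of at most three such representations is then enough \cite{bcf}.

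A much more rigid class of representations by rank one projections comes from complex Hadamard matrices \cite{bbs}. Banica asked in \cite{sur} whether one of these can be inner faithful. This amounts to asking for a spin model subfactor \cite{jo1} with Temperley--Lieb standard invariant. Examples were recently found by Bisch and Nicoara \cite{bn1}, \cite{bn2}. For $n>4$, their results apply to real matrices with $n\equiv 4\pmod 8$, to matrices over ${\mathbb Q}(\ii)$ with $n\equiv 2\pmod 4$, to matrices of cubic roots of unity with $n\equiv\pm3\pmod 9$, to matrices congruent to $J-2I$ at an odd prime dividing $n-4$, and to generic members of some families of orders $6$ and $7$. Here $J$ is the matrix filled with $1$'s. Their conditions are arithmetic, and do not by themselves provide a matrix of a given order. At $n=8$, for instance, none of them can hold.

In this paper we settle the question for all orders. For $n\geq 4$, an inner faithful Hadamard matrix of order $n$ exists if and only if $n\geq 6$ (Theorem \ref{main}). The matrices are explicit. So for every $n\geq 6$ a single representation by rank one projections is inner faithful, and in view of \cite{bcf} the conjecture of \cite{bne} holds for all $n$. We also determine the smallest dimension of an inner faithful representation of $\alg$. It is $2$, for every $n\geq 4$ (Theorem \ref{two}).

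Prime orders, along with five small composite ones, are treated by reduction modulo a prime. The use of congruences is due to Bisch and Nicoara, and several of these cases follow from \cite{bn2}. We give a different argument, which covers all of them. The main part of the work concerns the remaining composite orders. We prove a criterion which reduces inner faithfulness to a statement about one vector in each tensor power, and we verify it by differentiating a one-parameter family of Hadamard matrices at a point where the representation splits.

\section{Magic biunitaries and their intertwiners}

Let $X$ be a set with $n\geq 4$ elements. We put $V=\cc^X$, with orthonormal basis $(e_x)$. A vector filled with $1$'s is denoted $\one$. Elements of $V^{\otimes k}$ are regarded as functions on $X^k$.

\begin{defi}
A magic biunitary on a finite dimensional Hilbert space $E$ is a matrix $v=(v_{xy})_{x,y\in X}$ of orthogonal projections on $E$, all of whose rows and columns have sum $1$.
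\end{defi}

This is the same thing as a representation of $\alg$ on $E$. We encode it in the unitary $U=\sum e_{xy}\otimes v_{xy}$ on $V\otimes E$. On $V^{\otimes k}\otimes E$ we write $U_r$ for $U$ acting on the $r$-th copy of $V$ and on $E$, and we set
$$U_{[k]}=U_1U_2\cdots U_k.$$
The intertwiner spaces of $v$ are
$$C_v(k,l)=\left\{T:V^{\otimes k}\to V^{\otimes l}\ \big|\ (T\otimes 1)U_{[k]}=U_{[l]}(T\otimes 1)\right\}.$$

A noncrossing partition of $k$ upper and $l$ lower points defines a map $V^{\otimes k}\to V^{\otimes l}$. Its matrix entries are $1$ when the indices are constant on each block, and $0$ otherwise. Let $NC(k,l)$ be the span of these maps. We use the following known results, from \cite{aut}, \cite{bc1} and \cite{bb2}.

\begin{theo}\label{known}
(i) The spaces $NC(k,l)$ are the spaces of intertwiners between tensor powers of the fundamental corepresentation $V$ of $\alg$.

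(ii) The irreducible corepresentations form a sequence $r_0,r_1,\ldots$, with $V=r_0+r_1$ and $r_i\otimes r_j=r_{|i-j|}+r_{|i-j|+1}+\ldots+r_{i+j}$.

(iii) The spaces $C_v(k,l)$ are the corresponding intertwiner spaces for the Hopf image of $v$. Thus $v$ is inner faithful if and only if $C_v=NC$.
\end{theo}

Let $W_m=W_m(X)\subset V^{\otimes m}$ be the space of functions which have sum zero in each variable, and vanish whenever two consecutive variables are equal. This is the common kernel of the maps in $NC(m,m-1)$, so it is the space of $r_m$.

\begin{defi}
A category is a family $C$ of linear spaces $C(k,l)$ of maps $V^{\otimes k}\to V^{\otimes l}$, containing $NC$, and stable under composition, tensor products and adjoints. We write $C(k)=C(0,k)\subset V^{\otimes k}$.
\end{defi}

Each $C_v$ is a category. By Frobenius reciprocity, a category is determined by the spaces $C(k)$, and these are stable under cyclic permutations of the variables. The next lemma is a standard fact about planar algebras.

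\begin{lemm}\label{min}
Let $C\neq NC$ be a category, and let $k$ be minimal with $C(k)\neq NC(k)$. Any $f\in C(k)$ orthogonal to $NC(k)$ lies in $W_k$, and so do its cyclic permutations.
\end{lemm}

\begin{proof}
Let $R\in NC(k,k-1)$. Then $Rf\in C(k-1)=NC(k-1)$, so $R^*Rf\in NC(k)$, and $\|Rf\|^2=\langle R^*Rf,f\rangle=0$. The cyclic permutations of $f$ satisfy the same hypotheses as $f$.
\end{proof}

A Hadamard matrix of order $n$ is a complex matrix $H$ with entries of modulus $1$, whose rows $H_x$, $x\in X$, form an orthogonal basis of $\cc^n$. Products and quotients of rows are taken entrywise, and $\Proj(\xi)$ denotes the orthogonal projection onto $\cc\xi$.

\begin{defi}
A Hadamard matrix $H$ is called inner faithful if the magic biunitary $v_{xy}=\Proj(H_x/H_y)$ on $E=\cc^n$ is inner faithful.
\end{defi}

For this $v$, the spaces $C_v(k)$ are the higher relative commutants of the spin model subfactor of $H$, and the spaces $NC(k)$ are the Temperley--Lieb algebras \cite{jo1}, \cite{bbs}. Since no $v_{xy}$ is zero, we always have $C_v(1)=\cc\one$.

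Inner faithfulness is not affected by the usual equivalence of Hadamard matrices, which consists in permuting rows and columns and multiplying them by scalars.

\begin{prop}\label{small}
No Hadamard matrix of order $4$ or $5$ is inner faithful.
\end{prop}

\begin{proof}
We use the classification up to equivalence in \cite{ha}. At $n=5$ there is only the Fourier matrix. Its projections $v_{xy}$ commute, so the Hopf image is commutative. At $n=4$ we can assume $H_2=\xi H_1$ and $H_4=\xi H_3$, with $\xi=(1,1,-1,-1)$. The permutation matrix $(12)(34)$ then belongs to $C_v(1,1)$, and it is not a combination of $I$ and $J$.
\end{proof}

\section{A criterion for inner faithfulness}

Fix four points of $X$, denoted $1,2,3,4$, and put
$$a=e_1-e_2,\qquad b=e_3-e_4,\qquad c=(n-2)e_3-\sum_{x\neq 1,2}e_x.$$
Let $w_m=\cdots\otimes a\otimes b\otimes a$ be the alternating tensor of length $m$ which ends with $a$. Both $w_m\otimes b$ and $w_m\otimes c$ belong to $W_{m+1}$.

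The proof of the following result uses a quadratic expression in a vector of lowest weight, in the spirit of \cite{jo2}.

\begin{theo}\label{crit}
Let $n\geq 5$, and let $C$ be a category with $C(1)=\cc\one$. Assume that for every $m\geq 1$, the tensor $w_m\otimes c$ is an eigenvector of every $T\in C(m+1,m+1)$. Then $C=NC$.
\end{theo}

\begin{proof}
Assume not, and let $k\geq 2$ be minimal with $C(k)\neq NC(k)$. Write $k=2m$ or $k=2m+1$. To $f\in V^{\otimes k}$ we associate the operator $T_f$ on $V\otimes V^{\otimes m}$ whose entry in row $(y,x)$ and column $(y',x')$ is
$$\delta_{yy'}f(x_1,\ldots,x_m,x'_m,\ldots,x'_1)\quad\text{or}\quad
\delta_{yy'}f(y,x_1,\ldots,x_m,x'_m,\ldots,x'_1),$$
according to the parity of $k$. The map $f\mapsto T_f$ is a multiple of an isometry for the Hilbert--Schmidt norm, and its image is a $*$-algebra $\mathcal M$. One passes from $f$ to $T_f$ and back by composing with noncrossing partitions, so $f\in C(k)$ if and only if $T_f\in C(m+1,m+1)$.

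For $k$ even, let $Q$ be the projection onto $V\otimes W_m$. For $k$ odd, let $Q$ be the projection onto the space of functions in $V\otimes W_m$ which vanish when $y=x_1$. In both cases $Q$ belongs to $\mathcal M$ and to $NC(m+1,m+1)$, and its range contains $W_{m+1}$. We claim that
\begin{equation}\label{minimal}
QT_fQ\in\cc Q\qquad\text{for all }f\in NC(k).
\end{equation}

Indeed, let $f$ come from a noncrossing partition, with $QT_fQ\neq 0$. List the points in the order $x'_m,\ldots,x'_1,y,x_1,\ldots,x_m$, omitting $y$ when $k$ is even. No $x_r$ or $x'_r$ can be a singleton. No two neighbors in this list can lie in the same block, except for $x'_1,x_1$ when $k$ is even. Now a noncrossing partition always has a block which is an interval. Removing such blocks one at a time, we find that they must be $\{y\}$, if present, then $\{x'_1,x_1\}$, then $\{x'_2,x_2\}$, and so on. Thus $T_f=1$, which proves (\ref{minimal}).

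Choose a nonzero $f\in C(k)$ orthogonal to $NC(k)$. By Lemma \ref{min} we have $T_f=QT_fQ$. Let $\lambda$ be the eigenvalue of $T_f$ on $w_m\otimes c$, and put $S=T_f-\lambda Q$. Then $S=QSQ$ and $S(w_m\otimes c)=0$. Also $S\neq 0$, because $f\notin NC(k)$.

Put $\beta=\Tr(S^*S)/\Tr(Q)>0$. We have $S^*S-\beta Q=T_g$ for some $g\in C(k)$. Since $T_g=QT_gQ$ has trace zero, (\ref{minimal}) shows that $g$ is orthogonal to $NC(k)$. By Lemma \ref{min}, $g$ vanishes when $x_m=x'_m$. This gives
$$\|S(w_m\otimes e_x)\|=\sqrt\beta\,\|Q(w_m\otimes e_x)\|\qquad\text{for all }x\in X.$$

We have $c=(n-2)e_3+e_1+e_2-\one$ and $Q(w_m\otimes\one)=0$. Hence
$$(n-2)S(w_m\otimes e_3)=-S(w_m\otimes e_1)-S(w_m\otimes e_2).$$
The norm of the right side is at most $2\sqrt\beta\,\|w_m\|$. On the other hand, $w_m\otimes b$ is in the range of $Q$, and taking the scalar product with it gives $\|Q(w_m\otimes e_3)\|\geq\|w_m\|/\sqrt2$. We obtain $n-2\leq 2\sqrt2$, which contradicts $n\geq 5$.
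\end{proof}

Let $\sigma$ be an involution of $X$, and let $h$ be a $\sigma$-invariant function on $X$, regarded as a diagonal operator on $V$. We define
$$D_k(\sigma,h)=\sum_{r=1}^k1^{\otimes(r-1)}\otimes\tfrac12h(1-\sigma)\otimes\sigma^{\otimes(k-r)}.$$
Call a vector even if it is fixed by $\sigma$, and odd if it is of the form $e_x-e_{\sigma x}\neq 0$. A word is a tensor product of even and odd vectors. If the odd letters of a word, read from right to left, correspond to the points $x_1,x_2,\ldots$, then the word is an eigenvector of $D_k(\sigma,h)$, with eigenvalue
\begin{equation}\label{eigen}
h(x_1)-h(x_2)+h(x_3)-\ldots
\end{equation}

\begin{lemm}\label{dihedral}
Let $n\geq 5$, let $\sigma$ be an involution having $(12)$ and $(34)$ among its cycles, and let $h=1_{\{1,2\}}-1_{\{3,4\}}$. Let $C$ be a category such that, for all $k$, the elements of $C(k,k)$ commute with $D_k(\sigma,h)$ and with the diagonal action of $S_n$. Then $C=NC$.
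\end{lemm}

\begin{proof}
If $f\in C(1)$ then $f\one^*$ commutes with $S_n$, so $f\in\cc\one$. Now let $T\in C(m+1,m+1)$, and put $D=D_{m+1}(\sigma,h)$. By (\ref{eigen}), the eigenspace of $D$ for the eigenvalue $-(m+1)$ is spanned by $w_m\otimes b$. So this vector lies in an eigenspace $N$ of $T$. The space $N$ is stable under $S_n$ and under the spectral projections of $D$.

For $x\neq 1,2,3,4$, the transposition $(4\,x)$ fixes $a$, and maps $b$ to
$$\tfrac12b+c_x-\tfrac12(e_x-e_{\sigma x}),\qquad\text{where}\quad c_x=\tfrac12(e_3+e_4-e_x-e_{\sigma x}).$$
Apply it to $w_m\otimes b$, expand in words, and keep those of eigenvalue $m$. If the last letter of a word is odd, then one of the last two letters contributes $-1$ to (\ref{eigen}), and the eigenvalue is smaller than $m$. So the last letter is the even vector $c_x$, and each of the other $m$ letters contributes $1$. The only such word is $w_m\otimes c_x$, which therefore lies in $N$.

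Since $c=\frac{n-2}2\,b+\sum_xc_x$, we get $w_m\otimes c\in N$, and Theorem \ref{crit} applies.
\end{proof}

The case $\sigma=(12)(34)$ shows that $S_n^+$ is generated by $S_n$ and by the dual of $\z_2*\z_2$. This case also follows from the generation theorem of \cite{bcf}, whose proof relies on the classification of subfactors of index $5$.

As a first application, let $p,q\in M_2({\mathbb R})$ be the projections onto two lines whose angle is an irrational multiple of $\pi$. Consider Wang's magic biunitary
$$v'=\begin{pmatrix}p&1-p\cr 1-p&p\end{pmatrix}\oplus\begin{pmatrix}q&1-q\cr 1-q&q\end{pmatrix}\oplus I_{n-4}.$$

\begin{theo}\label{two}
Let $n\geq 4$, and let $v$ be obtained from $v'$ by permuting its rows by the cycle $\tau=(1\,2\ldots n)$. The corresponding representation $\alg\to M_2(\cc)$ is inner faithful. No representation of dimension $1$ is inner faithful.
\end{theo}

\begin{proof}
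The reflections $2p-1$ and $2q-1$ generate a group $\Gamma\simeq\z_2*\z_2$, with $-1\notin\Gamma$. The unitary $U'$ of $v'$ acts as $2p-1$ on $a\otimes\cc^2$, as $2q-1$ on $b\otimes\cc^2$, and trivially on $\{a,b\}^\perp\otimes\cc^2$. Thus
$$U'_{[k]}=\sum_{g\in\Gamma}Q_g\otimes g,\qquad U_{[k]}=(\tau^{\otimes k}\otimes 1)U'_{[k]},$$
where $Q_g$ projects onto the span of the words for which the product of the corresponding reflections is $g$.

Any $T\in C_v(k,k)$ commutes with the operators $A_{ij}=\sum g_{ij}\tau^{\otimes k}Q_g$ and with their adjoints, hence with $A_{ij}^*A_{rs}=\sum g_{ij}g_{rs}Q_g$. The functions $g_{ij}g_{rs}$ separate the points of $\Gamma$, so $T$ commutes with each $Q_g$. It follows that $T$ commutes with $U'_{[k]}$, and then with $\tau^{\otimes k}$.

Take $\sigma=(12)(34)$, and $h$ as in Lemma \ref{dihedral}. The eigenvalues of $(12)^{\otimes k}$ and of $D_k(\sigma,h)$ on a word do not change when we delete an even letter, or two consecutive equal odd letters. So both operators are combinations of the $Q_g$, and commute with $T$. Since $(12)$ and $\tau$ generate $S_n$, Lemma \ref{dihedral} gives the result for $n\geq 5$.

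For $n=4$, the Hopf image is noncommutative and its quantum group contains $S_4$. By the classification in \cite{bb1}, this quantum group is $S_4^+$. Finally, a representation of dimension $1$ factors through the algebra of functions on $S_n$.
\end{proof}

\section{Arithmetic constructions}

In this section $X=\{1,\ldots,n\}$, with $n\geq 6$. For a commutative ring $R$ we consider the graded algebra
$$B(R)=R\langle e_1,\ldots,e_n\rangle\big/\big(e_1^2,\ldots,e_n^2,\ e_1+\ldots+e_n\big).$$
This is a corner of the preprojective algebra of a star. The second part of the next lemma is a variant of the fact that preprojective algebras of wild quivers have trivial center \cite{ceg}.

\begin{lemm}\label{basis}
(i) Put $s=e_1+e_2$. The words in the letters $e_1,e_3,s,e_5,\ldots,e_n$ which have no subword $e_1s$, $e_3s$ or $e_ie_i$ form a basis of $B(R)$.

(ii) Let $\kappa$ be a field, let $\varepsilon=\pm1$, and let $f\in B(\kappa)$ be homogeneous of degree $k\geq 1$. If $uf=\varepsilon^kfu$ for all $u=e_i+\varepsilon e_j$ with $i\neq j$, then $f=0$.
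\end{lemm}

\begin{proof}
(i) We eliminate $e_2$ and $e_4$. The relations become $e_i^2=0$ for $i\neq 2,4$, together with $\rho=0$, where $\rho=xt+tx+t^2$ and
$$(x,t)=(e_1,-s)\quad\text{or}\quad(x,t)=(e_3,s+e_5+\ldots+e_n).$$
Order the words by length, then lexicographically with $e_1>e_3>s>e_5>\ldots>e_n$. The leading term of $\rho$ is $\pm xs$. The only nontrivial overlaps are the two words $xxs$. They are resolved by the identity
$$x\rho-x^2t=\rho(x+t)-t\rho-tx^2,$$
because all words on the right are smaller than $xxs$. The diamond lemma \cite{be} gives the result.

(ii) Take $u=e_5+\varepsilon e_6$. The product of a basis word with $e_5$ or $e_6$, on either side, is zero or a basis word. Suppose that some basis word occurring in $f$ contains a letter other than $e_5,e_6$. Choose such a word $w$ in which the first of these other letters comes as late as possible, and choose $j\in\{5,6\}$ with $e_jw\neq 0$. Then $e_jw$ occurs in $uf$. By the choice of $w$ it does not occur in $fu$, a contradiction.

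So $f$ lies in the subalgebra generated by $e_5,e_6$. By symmetry, it also lies in the subalgebra generated by $e_1,e_3$. By (i), these two subalgebras have only the constants in common.
\end{proof}

Let $H$ be a Hadamard matrix with entries in a number field $K\subset\cc$. Fix a non-archimedean absolute value $|\cdot|$ on $K$, with valuation ring $\oo$ and residue field $\kappa$. We write $x\equiv y$ when $|x-y|<1$. Put
$$\xi_{ij}=H_i/H_j,\qquad g(ij,rs)=\tfrac1n\,\xi_{ji}\cdot\xi_{rs},$$
where the dot is the standard bilinear form. Then $v_{ij}\xi_{rs}=g(ij,rs)\xi_{ij}$. Congruences of the following type were first used for our problem in \cite{bn1}, \cite{bn2}.

\begin{theo}\label{cong}
Assume that for some $\varepsilon=\pm1$, and for all $i\neq j$ and $r\neq s$, we have
\begin{equation}\label{profile}
g(ij,rs)\equiv(e_i+\varepsilon e_j)\cdot(e_r+\varepsilon e_s)-1.
\end{equation}
Then $H$ is inner faithful.
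\end{theo}

\begin{proof}
Let $\Lambda$ be the $\oo$-module spanned by the $\xi_{rs}$ with $r\neq s$. It is stable under all $v_{ij}$, and annihilated by all $v_{jj}$. We claim that
$$\varphi(\xi_{rs})=e_r+\varepsilon e_s$$
defines an $\oo$-linear map $\varphi:\Lambda\to B(\kappa)$. Indeed, assume $\sum\lambda_{rs}\xi_{rs}=0$ with $\lambda_{rs}\in\oo$, and consider the vector $u=\sum\lambda_{rs}(e_r+\varepsilon e_s)\in\kappa^n$. By (\ref{profile}) we have $u_i+\varepsilon u_j=\sum\lambda_{rs}$ in $\kappa$ for all $i\neq j$. So $u$ is a multiple of $\one$, and it vanishes in $B(\kappa)$.

For $\xi=\xi_{rs}$ and $u=e_r+\varepsilon e_s$, the relations of $B(\kappa)$ give
\begin{equation}\label{shift}
\sum_i\varphi(v_{ij}\xi)\,e_i=\sum_{i\neq j}(u_i+\varepsilon u_j-1)(e_i+\varepsilon e_j)e_i=\varepsilon e_j\,\varphi(\xi).
\end{equation}
By linearity, the two outer terms are equal for all $\xi\in\Lambda$.

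Assume now that $H$ is not inner faithful. By Lemma \ref{min}, the space $C_v(k)\cap W_k$ is nonzero for some $k\geq 1$. It is defined by linear equations over $K$, so it contains a nonzero $f$ with coefficients in $K$. The space $W_k$ is orthogonal to the ideal defining $B(\cc)$, so $f$ is nonzero in $B(K)$. By Lemma \ref{basis}(i), after rescaling we can assume that $f\in B(\oo)$, with nonzero reduction $\bar f\in B(\kappa)$.

Since $v$ is magic, the formula $\alpha(e_j)=\sum_ie_i\otimes v_{ij}$ defines an algebra morphism $\alpha:B(\oo)\to B(\oo)\otimes\operatorname{End}(\Lambda)$. The condition $f\in C_v(k)$ gives $\alpha(f)=f\otimes 1$. This holds first over $K$, then over $\oo$, because $B(\oo)$ is free. Evaluate this equality on $\xi\in\Lambda$, and apply the map $y\otimes\xi'\mapsto\varphi(\xi')\bar y$. Using (\ref{shift}) $k$ times, we have
$$\sum_{i_1,\ldots,i_k}\varphi(v_{i_1j_1}\cdots v_{i_kj_k}\xi)\,e_{i_1}\cdots e_{i_k}=\varepsilon^ke_{j_1}\cdots e_{j_k}\,\varphi(\xi).$$
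We therefore obtain $\varepsilon^k\bar f\varphi(\xi)=\varphi(\xi)\bar f$, in contradiction with Lemma \ref{basis}(ii).
\end{proof}

The second condition in the next lemma is the one considered in \cite{bn2}.

\begin{lemm}\label{suff}
The congruence (\ref{profile}) holds in each of the following cases.

(i) The number $\rho=\max|H_{ij}-1|$ satisfies $\rho^3<|n|$. Here $\varepsilon=-1$.

(ii) We have $H\equiv 2I-J$, $n\equiv 4$ and $|2|=1$. Here $\varepsilon=1$.
\end{lemm}

\begin{proof}
(i) We have $\rho<1$, and the entries of $\xi_{ij}-\one$ and $H_i-H_j$ differ by at most $\rho^2$. Since $\xi_{ji}$ and $\xi_{rs}$ have sum zero,
$$g(ij,rs)+1=\tfrac1n(\xi_{ji}-\one)\cdot(\xi_{rs}-\one)\equiv-\tfrac1n(H_i-H_j)\cdot(H_r-H_s).$$
The right side is the value at $(e_i-e_j,e_r-e_s)$ of a bilinear form on the lattice of integer vectors of sum zero. For $j=s=n$ the left side is $\delta_{ir}+1$. So this form is congruent to the standard one on the basis $(e_i-e_n)$, hence on the whole lattice.

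(ii) Here $\xi_{ij}\equiv\one-2(e_i+e_j)$, so $n\,g(ij,rs)\equiv n-8+4(e_i+e_j)\cdot(e_r+e_s)$.
\end{proof}

The matrices in the next proof are classical. They are built from Paley's matrices \cite{pa}; see Bj\"orck \cite{bj}, de la Harpe and Jones \cite{hj}, Munemasa and Watatani \cite{mw}, and Sz\"oll\H osi \cite{sz2}. The conclusion in case (b) also follows from the criterion of \cite{bn2}, and case (c) is contained in that paper.

\begin{prop}\label{base}
There is an inner faithful Hadamard matrix of order $n$ when $n\geq 7$ is prime, and when $n=6,9,10,15,25$.
\end{prop}

\begin{proof}
(a) Let $n$ be a prime of the form $4m+3$, or $n=15$. There is a real Hadamard matrix of order $n+1$, of Paley or Sylvester type, whose first row and column are filled with $1$'s. Deleting these leaves a matrix $M$ with $MM^t=(n+1)I-J$ and $MJ=-J$. It follows that
$$H=\frac{J+\sqrt{-n}\,M}{1+\sqrt{-n}}$$
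is Hadamard. Its entries are $1$ and $1-2\sqrt{-n}/(1+\sqrt{-n})$. At a prime dividing $n$ we have $\rho=|n|^{1/2}$, and Lemma \ref{suff}(i) applies.

(b) Let $n$ be a prime of the form $4m+1$, or $n=9,25$. Let $\chi$ be the quadratic character of the field with $n$ elements. The symmetric matrix $M_{xy}=\chi(x-y)$ satisfies $M^2=nI-J$ and $MJ=0$. With $t=1/(1+\sqrt n)$, put
$$H=I+t(J-I)+\ii\sqrt{1-t^2}\,M.$$
This matrix is normal, and its entries have modulus $1$. Its eigenvalues are $\sqrt n$ and $\sqrt n\,(t\pm\ii\sqrt{1-t^2})$, so it is Hadamard.

Since $n>5$, the algebraic integer $\sqrt n+2$ is not a unit. At a prime dividing it we have $n\equiv 4$, and $|2|=1$ because $n$ is odd. Also $t\equiv-1$. The off-diagonal entries of $H$ are roots of $x^2-2tx+1$, so they are congruent to $-1$, and Lemma \ref{suff}(ii) applies.

(c) For $n=6,10$ let $M$ be Paley's symmetric conference matrix. It has zero diagonal, entries $\pm1$ elsewhere, and $M^2=(n-1)I$. Then $H=M+\ii I$ is Hadamard. At the prime $1+\ii$ we have $\rho=|2|^{1/2}=|n|^{1/2}$, and Lemma \ref{suff}(i) applies.
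\end{proof}

\section{Deformations}

We now consider families of Hadamard matrices $H(t)$, with $t$ real, whose entries are Laurent monomials in $z=e^{\ii t}$ over a field $K\subset\cc$. Let $U(t)$ be the corresponding unitary, and let $C_t$ be its category.

Assume that $U(0)$ is block diagonal with respect to an orthogonal decomposition $E=\bigoplus E_\gamma$. We denote its diagonal blocks by $U^\gamma$, and the blocks of the derivative $U'(0)$ by $\dot U^{\gamma\delta}$. For $\gamma\neq\delta$ we put
$$A_k^{\gamma\delta}=\sum_{r=1}^kU^\gamma_1\cdots U^\gamma_{r-1}\,\dot U^{\gamma\delta}_r\,U^\delta_{r+1}\cdots U^\delta_k.$$

\begin{lemm}\label{limit}
There is a category $C\subset C_0$ with the following properties.

(i) For $T\in C(k,k)$, the operator $T\otimes 1$ commutes with all $U^\gamma_{[k]}$ and all $A_k^{\gamma\delta}$.

(ii) If $C=NC$, then $H(t)$ is inner faithful whenever $e^{\ii t}$ is transcendental over $K$.
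\end{lemm}

\begin{proof}
Let $C(k,l)$ consist of the values at $0$ of the real analytic maps $t\mapsto T(t)\in C_t(k,l)$, defined near $0$. These spaces form a category contained in $C_0$.

(i) The operator $T(t)\otimes 1$ commutes with each block of $U_{[k]}(t)$. The off-diagonal blocks are $tA_k^{\gamma\delta}+O(t^2)$. We divide these by $t$, and let $t\to 0$.

(ii) The space $C_t(k,l)$ is defined by a linear system with coefficients in $K[z,z^{-1}]$. Let $d$ be the dimension of its space of solutions over the field of rational functions $K(z)$. Then $\dim C_t(k,l)=d$ when $e^{\ii t}$ is transcendental over $K$. Over the discrete valuation ring $K[z]_{(z-1)}$ the solutions form a direct summand of rank $d$, so they have a basis which remains linearly independent at $z=1$. Thus $d\leq\dim C(k,l)$, and the result follows.
\end{proof}

Our families will have rows of the form $H_x(t)=\exp\big(\ii t\sum_s\epsilon_s(x)\theta_s\big)H_x(0)$. Here the $\epsilon_s$ are characteristic functions of subsets of $X$, regarded as operators on $V$, and the $\theta_s$ are diagonal integer matrices acting on $E$. Then $v_{xy}(t)$ is the conjugate of $v_{xy}(0)$ by $\exp\big(\ii t\sum_s(\epsilon_s(x)-\epsilon_s(y))\theta_s\big)$, so
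\begin{equation}\label{deriv}
U'(0)=\ii\sum_s\big[\epsilon_s,[\theta_s,U(0)]\big].
\end{equation}

We begin with $n=8$. Let $X=\z_2^3$, with standard basis $\delta_1,\delta_2,\delta_3$, and let $\chi_x=((-1)^{x\cdot y})_y$ be the rows of its character table. Consider the three disjoint pairs
$$P_1=\{001,101\},\qquad P_2=\{100,110\},\qquad P_3=\{010,011\}.$$
The pair $P_s$ is stable under translation by $\delta_s$. We put $H_x(t)=\chi_x$ for $x=000,111$, and
$$H_x(t)=\exp(\ii t\chi_{\delta_s})\,\chi_x=\cos t\;\chi_x+\ii\sin t\;\chi_{x+\delta_s}\qquad\text{for }x\in P_s.$$
The first expression shows that the entries have modulus $1$, and the second that the rows are orthogonal. Deformations of pairs of rows, and configurations of skew lines such as $P_1,P_2,P_3$, are known sources of Hadamard matrices \cite{sz1}, \cite{mrs}.

\begin{prop}\label{eight}
This matrix of order $8$ is inner faithful whenever $e^{\ii t}$ is transcendental.
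\end{prop}

\begin{proof}
We apply Lemma \ref{limit} with $E_\gamma=\cc\chi_\gamma$. The block $U^\gamma$ is the translation $\tau_\gamma$ by $\gamma$. Let $T\in C(k,k)$. Fix $s$, and put $\sigma=\tau_{\delta_s}$. By (\ref{deriv}),
$$\dot U^{\gamma,\gamma+\delta_s}=\ii\,[1_{P_s},\tau_\gamma](\sigma-1).$$
It follows that
$$\tau_\gamma^{\otimes k}A_k^{\gamma,\gamma+\delta_s}=-2\ii\,D_k(\sigma,1_{P_s+\gamma}-1_{P_s}).$$
We also have the telescoping sum $2D_k(\sigma,1)=1-\sigma^{\otimes k}$. By linearity, $T$ commutes with $D_k(\sigma,h)$ for every $\sigma$-invariant function $h$.

For $h=1_{\{x,\sigma x\}}$, formula (\ref{eigen}) shows that $\exp(\ii\pi D_k(\sigma,h))$ is the $k$-th tensor power of the transposition $(x\ \sigma x)$. As $s$ and $x$ vary, these transpositions are the edges of a cube, and they generate $S_8$. Lemma \ref{dihedral} now gives $C=NC$.
\end{proof}

It remains to pass from an order to its multiples. Let $p\geq 2$ and $q\geq 6$ be integers. Let $\psi_i$, $i\in\z_p$, and $\phi_j$, $j\in\z_q$, be the rows of the Fourier matrices of orders $p$ and $q$. Let $L$ be a Hadamard matrix of order $q$, with rows indexed by $\z_q$, normalized so that $L_0=\one$. We put
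$$l^0_j=L_j,\qquad l^i_j=\phi_j\quad\text{for }i\neq 0.$$
With $X=\z_p\times\z_q$ and $Z=\operatorname{diag}(z,1,\ldots,1)\in M_p(\cc)$, we define
$$H_{(i,j)}=\psi_i\otimes l^i_j\quad\text{for }j\neq 0,\qquad H_{(i,0)}=Z\psi_i\otimes\one.$$
These rows are orthogonal, so $H$ is a Hadamard matrix of order $n=pq$ for every $z=e^{\ii t}$. At $z=1$ it is a product of Di\c t\u a type \cite{di}. Such products have intermediate subfactors \cite{ni}, so the parameter is essential.

\begin{theo}\label{product}
Assume that $L$ is inner faithful, and that $z$ is transcendental over the field generated by the entries of $L$. Then $H$ is inner faithful.
\end{theo}

\begin{proof}
Let $X_i=\{i\}\times\z_q$ and $V_i=\cc^{X_i}\subset V$. We write $V_i=\cc s_i\oplus V_i^\circ$, where $s_i$ is the characteristic function of $X_i$, and $V_i^\circ$ consists of the vectors of sum zero.

We apply Lemma \ref{limit} with $E_\gamma=\psi_\gamma\otimes\cc^q\simeq\cc^q$, for $\gamma\in\z_p$. The block $U^\gamma$ is the magic biunitary given by
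$$U^\gamma(e_{(i,j)}\otimes\xi)=\sum_{j'}e_{(i+\gamma,j')}\otimes\Proj\big(l^{i+\gamma}_{j'}/l^i_j\big)\xi.$$
It maps $V_i\otimes\cc^q$ onto $V_{i+\gamma}\otimes\cc^q$ by a $q\times q$ magic biunitary. So, after tensoring with $\cc^q$, it carries $\cc s_i$ and $V_i^\circ$ onto $\cc s_{i+\gamma}$ and $V^\circ_{i+\gamma}$, and $U^\gamma_{[k]}$ carries $W_k(X_i)$ onto $W_k(X_{i+\gamma})$.

Let $\epsilon$ be the characteristic function of $\z_p\times\{0\}$. All entries of $\operatorname{diag}(1,0,\ldots,0)$ in the basis $(\psi_\gamma)$ are equal to $1/p$, so (\ref{deriv}) gives
$$\dot U^{\gamma 0}=\frac\ii p\,[\epsilon,U^0-U^\gamma].$$

We abbreviate $e_j=e_{(1,j)}$, and we take $(1,1),\ldots,(1,4)$ as the four points of Section 2. We have $C(1)\subset C_0(1)=\cc\one$. Let $m\geq 1$, $k=m+1$ and $T\in C(k,k)$. By Theorem \ref{crit}, it is enough to prove that $w_m\otimes c$ is an eigenvector of $T$.

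\smallskip
\emph{Step 1: $T$ is scalar on $W_k(X_1)$.}
We regard $V^{\otimes k}$ as a corepresentation of the Hopf image of $U^0$. Its subcorepresentations are the subspaces $N$ such that $N\otimes\cc^q$ is stable under $U^0_{[k]}$.

On $V_0$, the matrix $U^0$ is the magic biunitary of $L$. By assumption, the spaces $W_r(X_0)$ are therefore irreducible, with the fusion rules of Theorem \ref{known}. Their dimensions satisfy $d_0=1$, $d_1=q-1$ and $d_{r+1}=(q-2)d_r-d_{r-1}\geq 3d_r$. Hence
\begin{equation}\label{dim}
d_rd_s\leq d_0+\ldots+d_{r+s}<d_{r+s+1}.
\end{equation}
On $V_i$ with $i\neq 0$, the matrix $U^0$ is circulant. So $V$ is the sum of $V_0^\circ=W_1(X_0)$ and of one-dimensional corepresentations.

It follows that $V^{\otimes k}$ is a sum of terms isomorphic to
$$W_{r_1}(X_0)\otimes\ell_1\otimes W_{r_2}(X_0)\otimes\ldots\otimes\ell_{j-1}\otimes W_{r_j}(X_0),$$
with $\dim\ell_i=1$ and $r_1+\ldots+r_j+j-1\leq k$. The term $W_k(X_0)$ appears once, and by (\ref{dim}) all other terms have dimension smaller than $d_k$. Thus $W_k(X_0)$ has multiplicity one, and it is contained in an eigenspace $N$ of $T$.

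The space $N\otimes\cc^q$ is stable under the unitaries $U^\gamma_{[k]}$, under their inverses, and under the operators $A_k^{\gamma 0}$. Applying $U^1_{[k]}$, we get $W_k(X_1)\subset N$. In particular,
\begin{equation}\label{inside}
w_m\otimes(e_j-e_5)\in N\qquad\text{for }j\neq 1,2.
\end{equation}

\smallskip
\emph{Step 2: the last letter can be moved to any other $X_i$.}
Consider the unit vector $\zeta=\phi_{-5}/\sqrt q$. We have $U^0(e_j\otimes\zeta)=e_{j-5}\otimes\zeta$. For $\delta\in\z_p$ and $j\neq 0$ we have $\epsilon e_j=0$ and $l_0^{1+\delta}=\one$, so
$$[\epsilon,U^\delta](e_j\otimes\zeta)=\epsilon U^\delta(e_j\otimes\zeta)=e_{(1+\delta,0)}\otimes\Proj(\phi_{-j})\zeta.$$
Since $q\geq 6$, this vanishes for $j=1,2,3,4$. For $j=5$ it is a unit vector, and as $\epsilon$ is a projection, it is then equal to $U^\delta(e_5\otimes\zeta)$.

Let $\gamma\neq 0$, and apply $A_k^{\gamma 0}$ to $w_m\otimes(e_5-e_3)\otimes\zeta\in N\otimes\cc^q$. The factors $U^0$ leave $\zeta$ unchanged, and $w_m$ involves only $e_1,\ldots,e_4$. So the terms with $r\leq m$ in the definition of $A_k^{\gamma 0}$ all vanish. Up to the factor $\ii/p$, what remains is
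$$U^\gamma_1\cdots U^\gamma_m(U^0_k-U^\gamma_k)(w_m\otimes e_5\otimes\zeta).$$
Applying the inverse of $U^\gamma_{[k]}$, we get
$$w_m\otimes\big((U^\gamma)^*(e_0\otimes\zeta)-e_5\otimes\zeta\big)\in N\otimes\cc^q.$$
We now take the scalar product with $\zeta$ in the last factor. The row $(1,0)$ of $U^\gamma$ is supported on $X_{1-\gamma}$, and has sum $1$. So for each $i=1-\gamma\neq 1$ there is a vector $\mu_i\in V_i$, whose coordinates have sum $1$, such that
$$w_m\otimes(\mu_i-e_5)\in N.$$

\smallskip
\emph{Step 3: averaging over $X_i$.}
Fix $i\neq 1$. We write the last vector as $y+y'$, where
$$y=w_m\otimes(\mu_i-s_i/q),\qquad y'=w_m\otimes(s_i/q-e_5).$$
The unitary $U^{\delta}_{[k]}$ with $\delta=-i$ maps $y\otimes\zeta$ into $Y\otimes\cc^q$, and $y'\otimes\zeta$ into $Y'\otimes\cc^q$, where
$$Y=V_{1-i}^{\otimes m}\otimes V_0^\circ,\qquad Y'=V_{1-i}^{\otimes m}\otimes(\cc s_0\oplus V_{1-i}).$$
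Since $1-i\neq 0$, the corepresentation $Y$ is a sum of irreducibles of dimension $q-1$, and $Y'$ is a sum of irreducibles of dimension $1$. Hence
$$N\cap(Y\oplus Y')=(N\cap Y)\oplus(N\cap Y').$$
So the image of $y'\otimes\zeta$ lies in $N\otimes\cc^q$, and applying the inverse unitary gives $y'\in N$.

We have obtained $w_m\otimes(s_i-qe_5)\in N$ for all $i\neq 1$. Adding these vectors and those in (\ref{inside}), we find that $N$ contains $w_m\otimes\sum(e_x-e_5)$, where $x$ runs over all points other than $(1,1)$ and $(1,2)$. By (\ref{inside}) we can replace $e_5$ by $e_3$ here. Thus $w_m\otimes c\in N$, as required.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $n\geq 4$. There is a complex Hadamard matrix $H$ of order $n$ such that the representation
$$\alg\to M_n(\cc),\qquad u_{ij}\mapsto\Proj(H_i/H_j)$$
is inner faithful, if and only if $n\geq 6$. Equivalently, there is a spin model subfactor of index $n$ with Temperley--Lieb standard invariant if and only if $n\geq 6$.
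\end{theo}

\begin{proof}
The condition is necessary by Proposition \ref{small}. Conversely, let $n\geq 6$, and let $q$ be the smallest divisor of $n$ which is at least $6$. All proper divisors of $q$ are at most $5$, so $q$ is either a prime, or one of $6,8,9,10,15,25$. Propositions \ref{base} and \ref{eight} provide an inner faithful matrix of order $q$. If $q\neq n$, we apply Theorem \ref{product} with $p=n/q$.
\end{proof}

The matrices of Section 3 have algebraic entries, while those of Section 4 involve a transcendental parameter. Our proof does not determine which algebraic values of the parameter give inner faithful matrices. In particular, we do not know whether Theorem \ref{main} holds with algebraic entries for every $n\geq 6$.

\end{document}
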